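\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}

\title[Self-dual codes]{A short proof that self-dual codes exceed the Gilbert--Varshamov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassa and Stichtenoth proved that self-dual codes exceed the asymptotic Gilbert--Varshamov bound over every nonprime field $\Fq$ with $q\geq 64$ and $q\neq 125$. We give a short proof with the same bound on the minimum distance, using only textbook facts about function fields. In place of their Galois towers we use the equations $y_i^q-y_i=t\,y_{i-1}^a$, whose ramification can be bounded by a single Taylor expansion.
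\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Fq$ is a finite field of characteristic $p$, and a code of length $n$ is a linear subspace $C\subseteq\Fq^n$. Its minimum distance $d(C)$ is the least number of nonzero coordinates in a nonzero word of $C$. We write $C^\perp$ for the orthogonal space of $C$ under the form $\sum_j x_jx_j'$, and call $C$ self-dual if $C=C^\perp$. Such a code has dimension $n/2$.

The $q$-ary entropy function
$$H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)$$
increases from $0$ to $1$ on the interval $[0,1-q^{-1}]$. Let $\delta_0$ be the point of this interval with $H_q(\delta_0)=1/2$. This is the relative distance that the Gilbert--Varshamov bound guarantees at rate $1/2$, and self-dual codes are classically known to reach it \cite{MST,PP}. A sequence $(C_m)$ of self-dual codes of lengths $n_m\to\infty$ is \emph{better than the Gilbert--Varshamov bound} if $\liminf d(C_m)/n_m>\delta_0$.

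Stichtenoth \cite{St06} found such sequences over large fields of square order. Bassa and Stichtenoth \cite{BS} then treated all $q=\ell^r$, with $\ell$ a prime power and $r>1$, and obtained
\begin{equation}\label{eq:BS}
\liminf_{m\to\infty}\frac{d(C_m)}{n_m}\ \geq\ \frac12-\frac12\Bigl(\frac1{\ell^{\lfloor r/2\rfloor}-1}+\frac1{\ell^{\lceil r/2\rceil}-1}\Bigr).
\end{equation}
Their proof needs the recursive towers of \cite{GS,BBGS1}, the analysis of the Galois closures of these towers in \cite{St06,BBGS2}, and the extension theorems of Witt and Pless. For even square $q$, Marques and Quoos \cite{MQ} have since constructed such codes directly from the tower of \cite{GS}.

The purpose of this note is to prove \eqref{eq:BS} without any of these ingredients. Write $q=ab$, where $a,b>1$ are powers of $p$, and put
\begin{equation}\label{eq:eps}
\eps=\frac12\Bigl(\frac1{a-1}+\frac1{b-1}\Bigr).
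\end{equation}
For squares and nonsquares alike, we use the function fields defined over $\Fq(t)$ by
\begin{equation}\label{eq:tower}
y_0=1,\qquad y_i^q-y_i=t\,y_{i-1}^{\,a}\quad(i\geq1).
\end{equation}
One sees from the equations that $t=0$ splits completely and that only $t=\infty$ ramifies. What remains is one inequality for the differential $\dd t$ at the poles of $t$ (Proposition~\ref{prop:key}). We prove it directly in each field of the tower, without finding the degree, the genus or the decomposition of $t=\infty$.

From \cite{BS} we keep the plan of halving a divisor, rounding it, and placing a self-dual code between the resulting code and its dual. Here the last step is a one-line identity, and the inequality for $\dd t$ already covers the cost of rounding, which is what the Galois property controls in \cite{BS}. The only results we quote are from the textbook \cite{Sti}. The origins of the other ideas are given in Remark~\ref{rem:credit}.

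We thus obtain the theorem of Bassa and Stichtenoth in full.

\begin{theorem}\label{thm:main}
Let $q=ab$ and $\eps$ be as above. There are self-dual codes $C_m$ over $\Fq$ of lengths $n_m\to\infty$ such that
$$\liminf_{m\to\infty}\frac{d(C_m)}{n_m}\geq\frac12-\eps.$$
In particular \eqref{eq:BS} holds. If $q\geq64$ is not a prime and $q\neq125$, then for a suitable choice of $a$ and $b$ these codes are better than the Gilbert--Varshamov bound.
\end{theorem}

\section{Self-dual subcodes of dual-containing codes}

Any one self-dual code yields a self-dual subcode of every code of the same length that contains its dual. The formula is the familiar reduction of a Lagrangian subspace, and it works in every characteristic. It replaces \cite[Theorem 2.1]{BS}.

\begin{lemma}\label{lem:lagr}
Let $C,E\subseteq\Fq^n$ be codes with $C^\perp\subseteq C$ and $E^\perp=E$. Then $\widetilde C=C^\perp+(C\cap E)$ is a self-dual subcode of $C$.
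\end{lemma}

\begin{proof}
Since $C^\perp\subseteq C$, we have $\widetilde C\subseteq C$ and
$\widetilde C^\perp=C\cap(C^\perp+E)=C^\perp+(C\cap E)$.
\end{proof}

\begin{corollary}\label{cor:sub}
If a code $C$ of length $N\geq4$ contains its dual, then there is a self-dual code of length $n=4\lfloor N/4\rfloor$ and minimum distance at least $d(C)-3$.
\end{corollary}

\begin{proof}
Let $C'$ be the projection of $C$ to the first $n$ coordinates, so that $d(C')\geq d(C)-3$. If $x\in C'^\perp$, then $(x,0,\ldots,0)\in C^\perp\subseteq C$, and hence $x\in C'$. Thus $C'$ contains its dual.

The sets $\{\alpha^2:\alpha\in\Fq\}$ and $\{-1-\beta^2:\beta\in\Fq\}$ both have more than $q/2$ elements, so $1+\alpha^2+\beta^2=0$ for some $\alpha,\beta\in\Fq$. Then $(1,0,\alpha,\beta)$ and $(0,1,-\beta,\alpha)$ span a self-dual code of length $4$. Apply Lemma~\ref{lem:lagr} to $C'$ and the direct sum $E$ of $n/4$ copies of this code.
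\end{proof}

\section{Self-dual codes from function fields}

Our notation is standard. Let $F/\Fq$ be a function field with full constant field $\Fq$. We write $v_P$ for the normalized valuation at a place $P$, $(\omega)$ for the divisor of a differential $\omega$, and $L(G)$ for the Riemann--Roch space of a divisor $G$. If $D=P_1+\cdots+P_N$ is a sum of distinct rational places outside the support of $G$, we set
$$C_L(G,D)=\{(f(P_1),\ldots,f(P_N)) : f\in L(G)\}.$$
We recall three facts.
\begin{enumerate}
\item[(F1)] If $C_L(G,D)\neq0$, its minimum distance is at least $N-\deg G$ \cite[Theorem 2.2.2]{Sti}.
\item[(F2)] If $\omega$ has a simple pole with residue $1$ at each $P_j$, then $C_L(G,D)^\perp=C_L(D+(\omega)-G,D)$ \cite[Proposition 2.2.10]{Sti}.
\item[(F3)] If $F/\Fq(t)$ is finite and separable, then $v_P(\dd t)=0$ at each place $P$ that is unramified over $\Fq(t)$ and is not a pole of $t$ \cite[Remark 4.3.7]{Sti}.
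\end{enumerate}
For a pole $Q$ of $t$ we denote its order by $e_Q=-v_Q(t)$. The sum of $e_Q\deg Q$ over all poles is $[F:\Fq(t)]$.

\begin{theorem}\label{thm:code}
Let $F/\Fq(t)$ be separable of degree $N\geq4$, and suppose that
\begin{enumerate}
\item[(a)] the place $t=0$ splits completely in $F$;
\item[(b)] no place of $\Fq(t)$ other than $t=\infty$ ramifies in $F$;
\item[(c)] $v_Q(\dd t)+1\leq2\eps\,e_Q$ for every pole $Q$ of $t$ in $F$.
\end{enumerate}
Then there is a self-dual code of length $4\lfloor N/4\rfloor$ and minimum distance at least $(\frac12-\eps)N-3$.
\end{theorem}

\begin{proof}
By (a), the zero divisor $D$ of $t$ is a sum of $N$ distinct rational places, and $\omega=\dd t/t$ has a simple pole with residue $1$ at each of them. By (b) and (F3),
$$D+(\omega)=\sum_Q\bigl(v_Q(\dd t)+e_Q\bigr)Q,$$
where $Q$ runs over the poles of $t$. Put
$$G=\sum_Q\Bigl\lceil\frac{v_Q(\dd t)+e_Q}{2}\Bigr\rceil Q .$$
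Then $D+(\omega)-G\leq G$, so $C_L(G,D)$ contains its dual by (F2). By (c),
$$\deg G\leq\sum_Q\frac{v_Q(\dd t)+1+e_Q}{2}\deg Q\leq\Bigl(\frac12+\eps\Bigr)N.$$
Now apply (F1) and Corollary~\ref{cor:sub}.
\end{proof}

\section{An asymptotically good sequence of self-dual codes}

Choose elements $y_i$ satisfying \eqref{eq:tower} in an algebraic closure of $\Fq(t)$, and let
$$F_m=\Fq(t,y_1,\ldots,y_m).$$
Any choice of roots will do; the equations need not be irreducible. We check the three conditions of Theorem~\ref{thm:code} for these fields.

\begin{lemma}\label{lem:split}
The extension $F_m/\Fq(t)$ is separable and satisfies {\rm(a)} and {\rm(b)}. In particular $F_m$ has rational places, so its full constant field is $\Fq$.
\end{lemma}

\begin{proof}
All $y_i$ are integral over $\Fq[t]$. Let $P$ be a place of $F_{i-1}$ that is not a pole of $t$. The minimal polynomial of $y_i$ over $F_{i-1}$ has coefficients integral at $P$ and divides $T^q-T-ty_{i-1}^a$, whose derivative is $-1$. So it is separable, and remains so modulo $P$. If $P$ is a rational zero of $t$, the reduction divides $T^q-T$ and is therefore a product of distinct linear factors over $\Fq$. By Kummer's theorem \cite[Theorem 3.3.7]{Sti}, a separable reduction makes $P$ unramified in $F_i$, and distinct linear factors make it split completely. The lemma follows by induction on $i$.
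\end{proof}

Now fix $m\geq1$ and a pole $Q$ of $t$ in $F=F_m$. Let $v=v_Q/e_Q$, so that $v(t)=-1$.

\begin{lemma}\label{lem:poles}
For $0\leq i\leq m$ we have
$$v(y_i^a)=-\Bigl(\frac1b+\cdots+\frac1{b^i}\Bigr)>-\frac1{b-1}.$$
Moreover $[F_m:\Fq(t)]\geq b^m$.
\end{lemma}

\begin{proof}
For $i=0$ the sum is empty and $v(y_0)=0$. If the formula holds for $i-1$, then $ty_{i-1}^a$ has a pole at $Q$, and hence so does $y_i$. Thus
$$b\,v(y_i^a)=v(y_i^q)=v(y_i^q-y_i)=-1+v(y_{i-1}^a),$$
which gives the formula for $i$. In lowest terms $v(y_m^a)$ has denominator $b^m$, so $b^m\leq e_Q\leq[F_m:\Fq(t)]$.
\end{proof}

The next proposition is condition (c). The idea is to replace $t$ by $t+X$ and to show that every function in $F$ expands as a power series in $X$ that is bounded on one fixed disc. This applies to both $f$ and $1/f$, which forces the constant term to dominate the series and so bounds the derivative.

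\begin{proposition}\label{prop:key}
We have $v_Q(\dd t)+1\leq2\eps\,e_Q$.
\end{proposition}

\begin{proof}
We use two standard constructions. The first is Taylor expansion. Since $F/\Fq(t)$ is separable, Hensel's lemma, applied to the minimal polynomial of a primitive element, extends $t\mapsto t+X$ to an $\Fq$-algebra homomorphism $\theta:F\to F[[X]]$ such that $\theta(f)$ has constant term $f$. The coefficient of $X$ is a derivation sending $t$ to $1$, so
\begin{equation}\label{eq:taylor}
\theta(f)=f+\frac{\dd f}{\dd t}X+\cdots .
\end{equation}
The second is the Gauss valuation
$$w\Bigl(\sum_j c_jX^j\Bigr)=\inf_j\bigl(v(c_j)+2\eps j\bigr)$$
on the ring $B\subseteq F[[X]]$ of series with $w>-\infty$. Clearly $w(g+h)\geq\min(w(g),w(h))$ and $w(gh)\geq w(g)+w(h)$. In fact $w(gh)=w(g)+w(h)$ on $B$. Indeed, for nonzero $g,h\in B$ the infima are attained, because $v$ is discrete with rational values and $\eps$ is rational. If they are first attained at the indices $j$ and $k$, then the term of degree $j+k$ in $gh$ has value exactly $w(g)+w(h)$.

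\smallskip
\emph{Step 1: the series $\eta_i=\theta(y_i)-y_i$ satisfy $w(\eta_i)\geq1/(a-1)$.}
This is clear for $\eta_0=0$. Assume it for $i-1$. Applying $\theta$ to \eqref{eq:tower} and subtracting \eqref{eq:tower} gives
$$\eta_i^q-\eta_i=u,\qquad\text{where}\quad u=Xy_{i-1}^a+(t+X)\,\eta_{i-1}^a .$$
By Lemma~\ref{lem:poles} and the induction hypothesis,
\begin{align*}
w(Xy_{i-1}^a)&\geq2\eps-\frac1{b-1}=\frac1{a-1},\\
w\bigl((t+X)\eta_{i-1}^a\bigr)&\geq-1+\frac a{a-1}=\frac1{a-1}.
\end{align*}
So $w(u)\geq1/(a-1)>0$. As $\eta_i$ is divisible by $X$, iterating $\eta_i=-u+\eta_i^q$ gives the $X$-adically convergent sum $\eta_i=-(u+u^q+u^{q^2}+\cdots)$. Hence $w(\eta_i)\geq w(u)$.

\smallskip
\emph{Step 2: $\theta(F)\subseteq B$.}
We have $F=\Fq(t)[y_1,\ldots,y_m]$, and $B$ contains $\theta(t)$ and all $\theta(y_i)$. So we need only consider $1/g$ for $0\neq g\in\Fq[t]$. The coefficients of $\theta(g)=g(t+X)$ are polynomials in $t$ of degree at most $\deg g$. Thus $\theta(g)=g\cdot(1-h)$, with $h$ divisible by $X$ and $w(h)\geq0$. Therefore $\theta(1/g)=g^{-1}(1+h+h^2+\cdots)\in B$.

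\smallskip
\emph{Step 3.}
Let $\pi$ be a prime element at $Q$. By Step 2, both $\theta(\pi)$ and $\theta(1/\pi)$ lie in $B$. Their constant terms show that
$$w(\theta(\pi))\leq v(\pi),\qquad w(\theta(1/\pi))\leq-v(\pi).$$
The left-hand sides add up to $w(1)=0$, so both are equalities. The coefficient of $X$ in \eqref{eq:taylor} now gives
$$v\Bigl(\frac{\dd\pi}{\dd t}\Bigr)+2\eps\geq w(\theta(\pi))=\frac1{e_Q}.$$
Multiply by $e_Q$ and use $v_Q(\dd\pi/\dd t)=-v_Q(\dd t)$.
\end{proof}

It remains to compare $\frac12-\eps$ with $\delta_0$.

\begin{lemma}\label{lem:GV}
Let $q=p^r\geq64$ with $r>1$ and $q\neq125$. For $a=p^{\lfloor r/2\rfloor}$ and $b=p^{\lceil r/2\rceil}$ we have $\frac12-\eps>\delta_0$.
\end{lemma}

\begin{proof}
We first show that $\eps\log_2q\leq6/7$. The function $\phi(x)=(\log_2x)/(x-1)$ decreases for $x>1$, and $\phi(7)<1/2$, $\phi(8)=3/7$.
\begin{itemize}
\item If $r$ is even, then $a=b\geq8$, so $\eps\log_2q=2\phi(a)\leq\frac67$.
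\item If $r=3$, then $a\geq7$ and $b-1\geq8(a-1)$, so $\eps\log_2q\leq\frac9{16}\cdot3\,\phi(a)<\frac{27}{32}<\frac67$.
\item If $r\geq5$ is odd, then $a\geq8$ and $b-1\geq2(a-1)$, so $\eps\log_2q\leq\frac34\cdot\frac52\,\phi(a)<\frac67$.
\end{itemize}
Since $q\geq64$, it follows that $\eps\leq1/7$. Put $\delta=\frac12-\eps$. Using $\ln(1+x)\leq x$ three times, we get
\begin{align*}
H_q(\delta)\ln q&=\delta\ln(q-1)+\ln2-\delta\ln(1-2\eps)-(1-\delta)\ln(1+2\eps)\\
&\geq\delta\Bigl(\ln q-\frac1{q-1}\Bigr)+\ln2-4\eps^2 .
\end{align*}
As $\ln2>2/3$, this gives
\begin{align*}
\Bigl(H_q(\delta)-\frac12\Bigr)\ln q&\geq(1-\eps\log_2q)\ln2-4\eps^2-\frac1{2(q-1)}\\
&>\frac2{21}-\frac4{49}-\frac1{126}=\frac5{882}>0.
\end{align*}
Hence $H_q(\delta)>1/2$, that is, $\delta>\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\geq2$ and $N_m=[F_m:\Fq(t)]$. Then $N_m\geq b^m\geq4$ by Lemma~\ref{lem:poles}. By Lemma~\ref{lem:split} and Proposition~\ref{prop:key}, Theorem~\ref{thm:code} applies to $F_m$. It gives a self-dual code $C_m$ with
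$$n_m=4\lfloor N_m/4\rfloor\qquad\text{and}\qquad d(C_m)\geq\Bigl(\frac12-\eps\Bigr)N_m-3.$$
Letting $m\to\infty$ proves the first assertion. The choice $a=\ell^{\lfloor r/2\rfloor}$, $b=\ell^{\lceil r/2\rceil}$ gives \eqref{eq:BS}, and Lemma~\ref{lem:GV} gives the last assertion.
\end{proof}

\begin{remark}
The field $F_m$ has at least $N_m$ rational places. By Proposition~\ref{prop:key} its genus $g_m$ satisfies $2g_m-2=\deg(\dd t)\leq2\eps N_m$. So the same argument reproves the lower bound $A(q)\geq1/\eps$ for Ihara's constant. This bound is due to Ihara \cite{Ih} and Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ} for $a=b$, and to Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS1} for general nonprime fields.
\end{remark}

\begin{remark}\label{rem:credit}
The shape of \eqref{eq:tower} was suggested by the Drinfeld modules $-\tau^r+g\tau^j+1$ that underlie the towers of \cite{BBGS1}, with $t$ in the role of $g$. We do not know of an earlier appearance of the tower \eqref{eq:tower} itself. Condition (c) is a variant of the bounded ramification condition used in \cite{BBGS1}. The principle behind Proposition~\ref{prop:key}, that wild ramification is bounded by the size of the discs on which solutions survive a perturbation of the equations, is well known. It occurs in the work of Fontaine \cite{Fo} and of Abbes and Saito \cite{AS}, and in terms of radii of convergence in \cite{Xi}. The expansion $\theta$ is the classical one of Hasse and Schmidt.
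\end{remark}

\end{document}
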